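\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[An averaged cosmic no-hair theorem]{Volume growth and an averaged cosmic no-hair theorem for cosmologies without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider initially expanding, spatially closed space-times of dimension $3+1$ with a positive cosmological constant, whose matter satisfies the weak and strong energy conditions. We assume that the mean curvature flow exists for all time, which holds if the space-time is future complete or if its singularities are hidden behind contracting barriers. If the Cauchy surface admits no metric of positive scalar curvature, we prove that the volume grows at exactly the de Sitter rate, and that expansion, shear and tidal forces approach their de Sitter values on average. No symmetry or smallness is assumed.
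\end{abstract}
\maketitle

\section{Introduction}

The cosmic no-hair conjecture \cite{GH,HM} predicts that an expanding universe with a positive cosmological constant $\Lambda$ comes to resemble de Sitter space. We choose units with $\Lambda=3$, and write the Einstein equations of a four-dimensional space-time $(M,g)$ as
\[ \Ric-\tfrac12\Scal\, g+3g=T. \]
The matter satisfies the weak and strong energy conditions if
\begin{equation}\label{energy}
\rho(v):=T(v,v)\geq0,\qquad q(v):=T(v,v)+\tfrac12\tr T=\Ric(v,v)+3\geq0
\end{equation}
for all unit timelike $v$. By an \emph{expanding cosmology} we mean a smooth globally hyperbolic space-time satisfying \eqref{energy}, together with a closed, connected, oriented, smooth spacelike Cauchy surface $\Sigma$ of positive mean curvature.

Wald \cite{W} proved the conjecture for the Bianchi models other than type IX. He showed that the mean curvature tends to $3$, and that the shear, the matter and the spatial curvature decay. For inhomogeneous space-times there are results near known solutions \cite{F,R}, under symmetry assumptions \cite{AR}, and under the assumption that all slices of a global Gaussian foliation have nonpositive scalar curvature \cite{JS}.

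Kleban and Senatore \cite{KS} proposed to replace such assumptions by a topological one, and to study the mean curvature flow $\Sigma_t$ of $\Sigma$. They showed that if $\Sigma$ has no metric of positive scalar curvature, then every $\Sigma_t$ has a point which expands at least as fast as de Sitter space, and they argued that inflation should follow. Creminelli, Senatore and Vasy \cite{CSV} confirmed this in dimension $2+1$: the slices reach infinite volume and converge on average to de Sitter space. In dimension $3+1$, Creminelli, Hershkovits, Senatore and Vasy \cite{CHSV} proved a no-hair theorem when there is an isometry group with closed two-dimensional orbits. The orbits must have nonpositive Euler characteristic or be large spheres. Without symmetry, Mirbabayi \cite{M} showed that the least area of a nonspherical incompressible surface grows exponentially. If the Yamabe invariant of $\Sigma$ is negative, the constraint equation also bounds the volume from below, as in \cite{An,FM}. To our knowledge the general problem has remained open, and for $\Sigma=T^3$ it was not known that the volume must become infinite.

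In this paper we solve the problem in its averaged form. We normalize the flow to have velocity $\frac13HN$, where $N$ is the future unit normal and $H=\dv N$. We write $\sigma$ and $R$ for the shear and the scalar curvature of $\Sigma_t$, and evaluate $\rho$ and $q$ on $N$.

\begin{thm}[No-Hair Theorem]\label{main}
Let $(M,g,\Sigma)$ be an expanding cosmology whose mean curvature flow exists for all $t\geq0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Sigma$ admits no metric of positive scalar curvature.
\item[(b)] $\Sigma$ carries a closed, nonexact $2$-form $\omega$ with integer periods and $|\omega|<\delta$, where $\delta>0$ is a constant depending only on $\max_\Sigma H$.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] $e^{-3t}\Vol(\Sigma_t)$ converges to a finite, positive limit.
\item[(2)] The average of $|H-3|+|\sigma|^2+q$ over the space-time region between $\Sigma_t$ and $\Sigma_{t+1}$ tends to zero.
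\item[(3)] There are $c,C>0$ such that, for all large $t$, the inequality
\[ |H-3|+|\sigma|^2+\rho+|R|\leq Ce^{-2t} \]
holds on a subset of $\Sigma_t$ of volume at least $c\Vol(\Sigma_t)$.
\end{itemize}
\end{thm}

For spherically symmetric data on $S^2\times S^1$, condition (b) holds when the spheres have area greater than $1/\delta$. Thus (a) and (b) correspond to the two cases of \cite{CHSV}. Long-time existence of the flow is also the starting point of \cite{CSV,CHSV}, where it is derived from the assumption that singularities are crushing. It allows black holes, and it holds whenever $M$ is future timelike geodesically complete; see Proposition \ref{existence}.

The second theorem describes what freely falling observers measure. Let $d$ be the Lorentzian distance from $\Sigma$, and let $c_x$ be the future unit speed geodesic normal to $\Sigma$ at $x$. We say that a tensor $P(\tau)$ along $c_x$, written in a parallel frame, \emph{tends weakly} to $P_0$ if $\int\psi(\tau-r)(P(\tau)-P_0)\,d\tau\to0$ as $r\to\infty$ for every $\psi\in C_c^\infty(\mathbb R)$.

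\begin{thm}[Geodesic Observers]\label{observers}
Under the hypotheses of Theorem \ref{main}, there is a set $G\subset\Sigma$ of positive measure such that $c_x$ is a future complete $\Sigma$-ray for each $x\in G$, and the following hold:
\begin{itemize}
\item[(1)] $e^{-3r}\Vol\{0<d\leq r\}$ has a finite, positive limit as $r\to\infty$. The fraction of this volume covered by the rays $c_x$, $x\in G$, tends to one.
\item[(2)] Along each of these rays, the expansion $\theta$ and shear $\sigma$ of the normal congruence satisfy $\theta\to3$ and $\int_0^\infty\big(|\theta-3|+|\sigma|^2+q(c_x')\big)\,d\tau<\infty$. The tidal curvature operator tends weakly to its de Sitter value $-\Id$.
\item[(3)] Suppose also that the dominant energy condition holds and that $q\geq c\rho$ for some constant $c>0$. Then all components of $T$ are integrable along each of these rays, and the curvature tensor of the Gaussian slices tends weakly to zero along it.
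\end{itemize}
\end{thm}

The extra hypothesis in (3) holds for vacuum, dust, radiation, Maxwell fields and collisionless matter. We do not claim uniform convergence of the metric.

The main step is the lower bound for the volume. Part of it can be phrased in the notation of Case \cite{C}, who replaces the mean curvature by the weighted mean curvature $H_f=H-\lp\nabla f,\nu\rp$ in the Raychaudhuri equation, where a one-sided bound on $f$ can be enough to draw a conclusion. Here the weight is ours to choose. Minimizing $\int F(|\alpha|)$ over closed $1$-forms on $\Sigma_t$ gives a singular foliation with $H_f=0$ for $e^{-f}=F'(|\alpha|)$. We show that Stern's level set inequality \cite{S} holds for these foliations. When the weight is bounded, it follows that the minimum grows like $e^{2t}$, with an error which does not depend on $F$. For $F(s)=s$ this is a statement about least area, close to \cite{M} and to Hamilton's argument for the Ricci flow \cite{H}. The new point is that the \emph{difference} of the minima for two choices of $F$ is controlled by the volume.

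\section{The Raychaudhuri Equation Along the Flow}

Throughout this section $(M,g,\Sigma)$ is an expanding cosmology. For causal theory we follow \cite{BEE}. Let $h_t$ and $K$ be the metric and second fundamental form of $\Sigma_t$, pulled back to $\Sigma$ by the flow. Put
\[ w=H/3,\qquad b=\max\{1,\ \max_\Sigma w(\cdot,0)^2-1\}, \]
so that $K=wh_t+\sigma$ and $\partial_th_t=2wK$. The Raychaudhuri equation for a foliation with lapse $w$ is $\partial_tH=\Delta w-w(|K|^2+\Ric(N,N))$, that is,
\begin{equation}\label{raych}
\partial_tw=\tfrac13\Delta w+w(1-w^2)-\tfrac13w(|\sigma|^2+q).
\end{equation}
The Gauss equation $R+H^2-|K|^2=2\rho+6$ becomes
\begin{equation}\label{constraint}
R=2\rho+|\sigma|^2+6(1-w^2).
\end{equation}
The first lemma is standard; compare \cite{CSV,CHSV}.

\begin{lem}\label{basic}
As long as the flow exists, $w>0$ and $w^2\leq1+be^{-2t}$. The $\Sigma_t$ foliate a region to the future of $\Sigma$ on which $g=-w^2dt^2+h_t$, and $d\leq t+b/4$ on $\Sigma_t$.
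\end{lem}

\begin{proof}
Positivity follows from the maximum principle. The function $W=(1+be^{-2t})^{1/2}$ satisfies $W'\geq W(1-W^2)$. Since $q\geq0$, it is a supersolution of \eqref{raych}, and so $w\leq W$.

Write $M=\mathbb R\times\Sigma$ using a smooth Cauchy temporal function \cite{BS}. The projection of $\Sigma_t$ to the second factor is a local diffeomorphism homotopic to a diffeomorphism, hence a diffeomorphism. So the $\Sigma_t$ are spacelike graphs, and they increase with $t$ because $w>0$. A future causal curve can cross these graphs only upward. Therefore a causal curve from $\Sigma$ to $\Sigma_t$ stays in the foliated region, and its length is at most $\int_0^tW\leq t+b/4$.
\end{proof}

The next proposition says that, after rescaling, the metric can change quickly only where its scalar curvature is large.

\begin{prop}\label{rescale}
Let $\gamma_t=e^{-2t}h_t$, write $\partial_t\gamma_t=2k$, and put $Q=R+6be^{-2t}$. Then
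\begin{equation}\label{Q}
0\leq 2\rho+|\sigma|^2\leq Q,\qquad |1-w^2|\leq\tfrac16Q+be^{-2t},
\end{equation}
and the scalar curvature $R_{\gamma_t}=e^{2t}R$ of $\gamma_t$ satisfies
\begin{equation}\label{speed}
|k|_{\gamma_t}^2\leq3be^{-2t}\,(R_{\gamma_t}+7b).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{constraint}, $Q=2\rho+|\sigma|^2+6(1+be^{-2t}-w^2)$. All three terms are nonnegative, which gives \eqref{Q}. As an endomorphism, $k=(w^2-1)\Id+w\sigma$. Since $|1-w^2|\leq b$ and $w^2\leq2b$,
\[ |k|^2=3(1-w^2)^2+w^2|\sigma|^2\leq3b\big(\tfrac16Q+be^{-2t}\big)+2bQ\leq3b(Q+be^{-2t}). \qedhere \]
\end{proof}

We also record a criterion for long-time existence. It uses the theorem that, in a globally hyperbolic space-time, the mean curvature flow of a compact spacelike Cauchy surface can be continued as long as it stays in a compact set \cite{EH,G}.

\begin{prop}\label{existence}
Suppose that for each $r>0$ there is a smooth spacelike Cauchy surface $S\subset I^+(\Sigma)$, at each point of which either $d>r$ or $H_S\leq0$. Then the flow exists for all $t\geq0$. In particular, this is so if $M$ is future timelike geodesically complete.
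\end{prop}

\begin{proof}
Suppose the maximal existence time $t_*$ is finite, and take $r=t_*+b/4$. At a first point of contact of the flow with $S$, Lemma \ref{basic} gives $d\leq r$, and comparison of mean curvatures gives $0<H\leq H_S\leq0$. So there is no contact. The flow therefore stays in the compact set $J^+(\Sigma)\cap J^-(S)$ and can be continued, a contradiction.

If $M$ is future complete, $\{0<d\leq r\}$ lies in the compact set $\{c_x(\tau)\colon x\in\Sigma,\ 0\leq\tau\leq r\}$. We may then take for $S$ a late level set of a Cauchy temporal function.
\end{proof}

\section{Foliations with Vanishing $f$-Mean Curvature}

In this section $(\Sigma,\gamma)$ is a closed, connected, oriented Riemannian $3$-manifold with scalar curvature $R$ and volume form $dV$. We fix a closed, nonexact $2$-form $\omega$ with integer periods.

\begin{defn}
Let $\mathcal C$ be the affine space of smooth closed $1$-forms $\alpha$ with $\int_\Sigma\alpha\wedge\omega=1$. Put $\beta=0$ if $\omega$ has integral zero over every embedded $2$-sphere, and $\beta=8\pi$ otherwise.
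\end{defn}

By Poincar\'e duality $\mathcal C$ is nonempty. For $a\geq0$ and $0<\eps\leq1$ define
\[ \phi_a(s)=\sqrt{a^2+s^2}-a,\qquad F(s)=F_{a,\eps}(s)=\phi_\eps(s)+\phi_{a+\eps}(s)+\tfrac\eps2s^2. \]
Checking each summand, we find that for $s\geq0$
\begin{equation}\label{F}
\eps s\leq F'\leq2+\eps s,\qquad F''\geq\eps,\qquad sF''\leq F',\qquad F\leq sF'\leq2F.
\end{equation}
The function $p\mapsto F(|p|)$ is smooth, and the eigenvalues of its Hessian lie in $[\eps,\eps+2/\eps]$. Hence $\mathcal E(\alpha)=\int F(|\alpha|)\,dV$ has a unique minimizer in the $L^2$ closure of $\mathcal C$, and likewise in each cohomology class. These minimizers are smooth by the De Giorgi-Nash and Schauder theories \cite{Gi}. Each of them satisfies
\begin{equation}\label{EL}
\dv X=0,\qquad\text{where } X=\frac{F'(|\alpha|)}{|\alpha|}\,\alpha^\sharp.
\end{equation}
The field $X$ is smooth, and $\alpha\mapsto X$ is Lipschitz in $L^2$.

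For harmonic forms the next lemma is due to Stern \cite{S}, who builds on the use of the Gauss equation by Schoen and Yau \cite{SY}. There are related formulas for $p$-harmonic functions in \cite{AMMO}.

\begin{lem}\label{stern}
Let $u\colon\Sigma\to\mathbb R/\ell\mathbb Z$ be a smooth map such that $\alpha=du$ satisfies \eqref{EL}. For a regular value $z$, let $n(z)$ be the number of components of $u^{-1}(z)$ which are spheres. Then
\[ \int_\Sigma R|\alpha|\,dV\leq8\pi\int_{\mathbb R/\ell\mathbb Z}n(z)\,dz. \]
\end{lem}

\begin{proof}
Put $s=|\alpha|$. On $\{s>0\}$, let $\nu=\alpha^\sharp/s$ and $f=-\log F'(s)$. In this proof $\II$, $H=\dv\nu$ and $\kappa$ denote the second fundamental form, mean curvature and Gauss curvature of the level sets, and $\Ric$ is the Ricci tensor of $\gamma$. Since $X=e^{-f}\nu$, equation \eqref{EL} says that
\begin{equation}\label{Hf}
H_f=H-\nu(f)=H+\frac{F''(s)}{F'(s)}\,\nu(s)=0.
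\end{equation}
The Raychaudhuri equation for $\nu$ is
\[ \nu(H)=-|\II|^2-\Ric(\nu,\nu)+\dv(\nabla_\nu\nu). \]
Hence the field $Y=s(\nabla_\nu\nu-H\nu)$ satisfies
\[ \dv Y=s\big(|\II|^2+\Ric(\nu,\nu)-H^2\big)+s^{-1}\lp\nabla s,Y\rp. \]
As $\alpha$ is closed, $s\nabla_\nu\nu$ is the tangential gradient $\nabla^\top s$. By \eqref{Hf} and \eqref{F},
\begin{equation}\label{good}
\lp\nabla s,Y\rp=|\nabla^\top s|^2-sH\nu(s)=|\nabla^\top s|^2+\frac{sF'}{F''}H^2\geq s^2H^2.
\end{equation}
Together with the Gauss equation, this gives
\begin{equation}\label{divY}
s^{-1}\dv Y\geq|\II|^2+\Ric(\nu,\nu)=\tfrac12\big(R-2\kappa+|\II|^2+H^2\big)\geq\tfrac12R-\kappa.
\end{equation}
The first inequality in \eqref{divY} also shows that $s^{-1}\dv Y$ and $\dv Y$ are bounded below.

Let $\zeta\colon[0,\infty)\to[0,1]$ be smooth, nondecreasing and zero near $0$. Then $\zeta(s)Y$ is smooth on $\Sigma$, and \eqref{good} gives
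\[ \int\zeta(s)\dv Y\,dV=-\int\zeta'(s)\lp\nabla s,Y\rp\,dV\leq0. \]
Letting $\zeta\to1$ on $(0,\infty)$ and using Fatou's lemma, we get $\int_{\{s>0\}}\dv Y\,dV\leq0$.

For a regular value $z$, the surface $u^{-1}(z)$ is closed and orientable. So \eqref{divY} and the Gauss-Bonnet theorem give
\[ \int_{u^{-1}(z)}R\leq2\int_{u^{-1}(z)}s^{-1}\dv Y+8\pi n(z). \]
We integrate in $z$, using Sard's theorem and the coarea formula.
\end{proof}

The minimizer in $\mathcal C$ may have irrational periods, so Lemma \ref{stern} does not apply to it directly. In return, the freedom to vary its cohomology class lets us count the spheres.

\begin{prop}\label{key}
The minimizer $\alpha$ of $\mathcal E$ in $\mathcal C$ satisfies $\int_\Sigma R|\alpha|\,dV\leq\beta$.
\end{prop}

\begin{proof}
By minimality, $\int\xi\wedge\iota_XdV=\int\xi(X)\,dV=0$ for every closed $1$-form $\xi$ with $\int\xi\wedge\omega=0$. By Poincar\'e duality $[\iota_XdV]=\Phi[\omega]$ for a number $\Phi$. Pairing with $\alpha$ shows that $\Phi=\int\alpha(X)\,dV>0$.

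Since $\omega$ has integer periods, there are closed forms $\xi_j$, tending to zero smoothly, such that $\alpha+\xi_j$ lies in $\mathcal C$ and has rational periods. Let $\alpha_j$ minimize $\mathcal E$ in the class of $\alpha+\xi_j$. Let $X_j$ be its field \eqref{EL}, and put $s_j=|\alpha_j|$. Then $\alpha_j=du_j$ for a map $u_j\colon\Sigma\to\mathbb R/\ell_j\mathbb Z$. By uniform convexity,
\[ \mathcal E(\alpha)+\tfrac\eps2\|\alpha_j-\alpha\|_{L^2}^2\leq\mathcal E(\alpha_j)\leq\mathcal E(\alpha+\xi_j)\to\mathcal E(\alpha). \]
So $\alpha_j\to\alpha$ and $X_j\to X$ in $L^2$, and hence $[\iota_{X_j}dV]\to\Phi[\omega]$. Let $\delta_j\to0$ be the supremum norm of the harmonic representative of $[\iota_{X_j}dV]-\Phi[\omega]$. Each component $S$ of a regular level set of $u_j$, oriented by $\nabla u_j$, then satisfies
\begin{equation}\label{flux}
\Big|\int_SF'(s_j)-\Phi\int_S\omega\Big|\leq\delta_j\Area(S).
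\end{equation}
The flux of $X_j$ through $S$ is positive, so $[S]\neq0$ in $H_2(\Sigma;\mathbb R)$. Fix closed $2$-forms with integer periods which span $H^2(\Sigma;\mathbb R)$. One of them has a nonzero period on $S$. Hence $\Area(S)\geq a_0$ for a constant $a_0>0$ independent of $S$ and $j$.

Let $n_j^0(z)$ count the spherical components of $u_j^{-1}(z)$ with $\int_S\omega=0$, and let $n_j^1(z)$ count the other spherical components. Let $U_j$ be the union, over all regular values, of the spheres of the first kind. By \eqref{F}, \eqref{flux} and the coarea formula,
\[ \eps\int_{U_j}s_j^2\,dV\leq\int_{U_j}s_jF'(s_j)\,dV\leq\delta_j\int_{U_j}s_j\,dV. \]
The Cauchy-Schwarz inequality now yields
\[ a_0\int n_j^0(z)\,dz\leq\int_{U_j}s_j\,dV\leq\frac{\delta_j\Vol(\Sigma)}{\eps}\to0. \]
If $\beta=0$, then $n_j^1=0$. In any case, a sphere of the second kind has $|\int_S\omega|\geq1$, so $\Phi\leq\int_S(F'(s_j)+\delta_j)$ by \eqref{flux}. Therefore
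\[ \Phi\int n_j^1(z)\,dz\leq\int_\Sigma\big(\alpha_j(X_j)+\delta_js_j\big)\,dV\to\Phi. \]
We apply Lemma \ref{stern} to $u_j$ and let $j\to\infty$.
\end{proof}

\section{The Noncollapsing Theorem}

We now show that an inequality such as \eqref{speed} prevents collapse. The statement is purely Riemannian. In this section $R$, $dV$ and $\Vol_t$ refer to the metric $\gamma_t$.

\begin{thm}\label{noncollapse}
Let $\gamma_t$, $t\geq0$, be a smooth family of metrics on a closed, connected, oriented $3$-manifold $\Sigma$, and write $\partial_t\gamma_t=2k$. Suppose that
\begin{equation}\label{hyp}
|k|^2\leq\eta(t)^2(R+L)
\end{equation}
for a constant $L>0$ and a positive, continuous, integrable function $\eta$. Put $\Gamma(t)=6\sqrt{2L}\int_t^\infty\eta$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\Sigma$ admits no metric of positive scalar curvature.
\item[(b)] There is a closed, nonexact $2$-form $\omega$ with integer periods such that $8\pi|\omega|_{\gamma_0}<Le^{-\Gamma(0)}$.
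\end{itemize}
Then $\liminf_{t\to\infty}\Vol_t\{R\leq7L\}>0$.
\end{thm}

Note that \eqref{hyp} implies $R+L\geq0$. We need two lemmas. The first supplies a form $\omega$ in case (a).

\begin{lem}\label{topology}
In case \textup{(a)}, some finite cover of $\Sigma$ carries a closed, nonexact $2$-form with integer periods for which $\beta=0$.
\end{lem}

\begin{proof}
We use two results of $3$-manifold topology; see \cite{AFW} for both. By the prime decomposition and Perelman's work, a closed orientable $3$-manifold with no aspherical summand is a connected sum of spherical space forms and copies of $S^2\times S^1$. By geometrization and the theorem of Agol \cite{A}, together with earlier results in the nonhyperbolic cases, every closed aspherical $3$-manifold has a finite cover with positive first Betti number.

Connected sums of the first kind have metrics of positive scalar curvature \cite{GL}. So $\Sigma=P\#\Sigma'$ with $P$ aspherical. Let $\widetilde P\to P$ be a cover of finite degree $r$ with $b_2(\widetilde P)=b_1(\widetilde P)>0$, and choose a closed, nonexact $2$-form $\omega_0$ on $\widetilde P$ with integer periods. The connected sum $\widetilde\Sigma$ of $\widetilde P$ with $r$ copies of $\Sigma'$ covers $\Sigma$, and there is a smooth map $\pi\colon\widetilde\Sigma\to\widetilde P$ of degree one. Thus $\pi^*\omega_0$ is nonexact and has integer periods. Its integral over any sphere vanishes, because $\pi_2(\widetilde P)=0$.
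\end{proof}

The hypothesis \eqref{hyp} lifts to finite covers, and the conclusion descends from them. So we may assume from now on that $\omega$ is given, with $\beta=0$ in case (a). For $a\geq0$ define
\[ m(t)=\inf_{\alpha\in\mathcal C}\int|\alpha|\,dV,\qquad E_a(t)=\inf_{\alpha\in\mathcal C}\int\big(|\alpha|+\phi_a(|\alpha|)\big)\,dV. \]
Then $m(t)\geq1/\sup|\omega|_{\gamma_t}>0$. Since $\phi_0(s)=s$ and $0\leq\phi_a(s)\leq s^2/(2a)$, we have
\begin{equation}\label{ends}
E_0(t)=2m(t),\qquad\lim_{a\to\infty}E_a(t)=m(t).
\end{equation}
It is essential that the bound in the second lemma does not depend on $a$.

\begin{lem}\label{growth}
Each $E_a$ is locally Lipschitz. If $Lm(t)\geq\beta$ on $[t_1,t_2]$, then
\[ \big|\log E_a(t_2)-\log E_a(t_1)\big|\leq\Gamma(t_1)\qquad\text{for all }a\geq0. \]
\end{lem}

\begin{proof}
Let $F=F_{a,\eps}$, and let $E_{a,\eps}(t)$ be the minimum of $\mathcal E$ in $\mathcal C$ for the metric $\gamma_t$. For a fixed form $\alpha$, with $s=|\alpha|$ and $\nu=\alpha^\sharp/s$, the inequality $F\leq sF'$ gives
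\begin{equation}\label{variation}
\Big|\frac d{dt}\int F(s)\,dV\Big|=\Big|\int\big(F\tr k-sF'k(\nu,\nu)\big)\,dV\Big|\leq3\int|k|\,sF'(s)\,dV.
\end{equation}
The right side is at most $6\sup|k|\int F(s)\,dV$, so the infimum $E_{a,\eps}$ is locally Lipschitz. The same computation applies to the integrand $s+\phi_a(s)$, so $E_a$ is locally Lipschitz as well.

Next we compare the two. Since $-1\leq\partial_a\phi_a\leq0$,
\begin{equation}\label{compare}
s+\phi_a(s)-2\eps\leq F(s)-\tfrac\eps2s^2\leq s+\phi_a(s).
\end{equation}
Hence $E_{a,\eps}(t)\to E_a(t)$ for each $t$ as $\eps\to0$. Testing with one fixed form shows that $E_{a,\eps}$ is bounded on $[t_1,t_2]$, uniformly in $\eps$. From now on let $\alpha$ be the minimizer for $E_{a,\eps}(t)$, and put $I=\int s\,dV\geq m(t)$. By \eqref{compare},
\[ I\leq E_{a,\eps}+2\eps\Vol_t(\Sigma),\qquad\eps\int s^2\,dV\leq r_\eps(t):=2\big(E_{a,\eps}-E_a+2\eps\Vol_t(\Sigma)\big). \]
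The functions $r_\eps$ are uniformly bounded on $[t_1,t_2]$ and tend to zero pointwise.

Proposition \ref{key} and the assumption $Lm(t)\geq\beta$ give
\begin{equation}\label{weighted}
\int(R+L)s\,dV\leq\beta+LI\leq2LI.
\end{equation}
By \eqref{hyp} and the Cauchy-Schwarz inequality, $\int|k|s\,dV\leq\sqrt{2L}\,\eta I$. The energy of the fixed form $\alpha$, as a function of time, touches $E_{a,\eps}$ from above at $t$. So if $E_{a,\eps}$ is differentiable at $t$, the two derivatives agree. Then \eqref{variation} and $F'\leq2+\eps s$ yield
\[ |E_{a,\eps}'|\leq6\sqrt{2L}\,\eta\,\big(E_{a,\eps}+2\eps\Vol_t(\Sigma)\big)+3r_\eps\sup_\Sigma|k|. \]
We integrate over any subinterval of $[t_1,t_2]$ and let $\eps\to0$ by dominated convergence. It follows that $|E_a'|\leq6\sqrt{2L}\,\eta E_a$ almost everywhere on $[t_1,t_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncollapse}]
We first claim that $Lm(t)>\beta$ for all $t$. This is clear if $\beta=0$. Otherwise we are in case (b), and $Lm(0)>\beta e^{\Gamma(0)}$. If $t$ were the first time with $Lm(t)=\beta$, then Lemma \ref{growth} with $a=0$ would give $Lm(t)\geq e^{-\Gamma(0)}Lm(0)>\beta$. This proves the claim. Thus Lemma \ref{growth} and \eqref{weighted} apply at all times.

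Put $\lambda=11/10$. Choose $t_0$ with $e^{\Gamma(t_0)}\leq\lambda$. Then, by \eqref{ends}, choose $a>0$ with $E_a(t_0)\leq\lambda m(t_0)$. For $t\geq t_0$, Lemma \ref{growth} applied to $E_0$ and to $E_a$ gives
\[ m(t)\geq\lambda^{-1}m(t_0),\qquad E_a(t)\leq\lambda^2m(t_0)\leq\lambda^3m(t)<\tfrac32m(t). \]
Fix such a $t$. Let $\alpha$ be the minimizer for $E_{a,\eps}(t)$, with $s$ and $I$ as above. If $\eps$ is small enough, \eqref{compare} gives $\int(s+\phi_a(s))\,dV\leq\frac32m(t)\leq\frac32I$. Hence
\[ \int\big(s-\phi_a(s)\big)\,dV\geq\tfrac12I. \]
On the other hand, $s-\phi_a(s)\leq\min\{s,a\}$. Also, \eqref{weighted} and $R+L\geq0$ give $\int_{\{R>7L\}}s\,dV\leq\frac14I$. Therefore
\[ \tfrac12I\leq a\Vol_t\{R\leq7L\}+\tfrac14I. \]
We conclude that $\Vol_t\{R\leq7L\}\geq m(t_0)/(4\lambda a)$ for all $t\geq t_0$.
\end{proof}

\section{Proof of the No-Hair Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
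By Proposition \ref{rescale}, the metrics $\gamma_t=e^{-2t}h_t$ satisfy \eqref{hyp} with $L=7b$ and $\eta=\sqrt{3b}\,e^{-t}$. We take $\delta=Le^{-\Gamma(0)}/(8\pi)$, which depends only on $b$. By Theorem \ref{noncollapse} there is a $v_0>0$ such that, for large $t$, the subset of $\Sigma_t$ on which $R\leq49be^{-2t}$ has $h_t$-volume at least $v_0e^{3t}$. On this subset
\begin{equation}\label{goodset}
0\leq Q\leq55be^{-2t}.
\end{equation}

Let $dV$ be the volume form of $\gamma_t$, and let $V(t)=\int dV=e^{-3t}\Vol(\Sigma_t)$. Then $\partial_tdV=3(w^2-1)\,dV$, so $V'\leq3be^{-2t}V$. Hence $V\exp(\frac32be^{-2t})$ is nonincreasing, and $V$ has a finite limit $v\geq v_0$. This proves (1). Statement (3) follows from (1), \eqref{goodset}, \eqref{Q} and the inequality $|H-3|\leq3|w^2-1|$.

Since $V$ converges and $w^2-1\leq be^{-2t}$, the formula for $V'$ shows that
\[ \int_0^\infty\!\!\int_\Sigma|w^2-1|\,dV\,dt<\infty. \]
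By \eqref{raych},
\[ \frac d{dt}\int_\Sigma w\,dV=2\int_\Sigma w(w^2-1)\,dV-\frac13\int_\Sigma w(|\sigma|^2+q)\,dV. \]
As $w$ is positive and bounded, we obtain
\begin{equation}\label{total}
\int_0^\infty\!\!\int_\Sigma\big(|H-3|+|\sigma|^2+q\big)\,w\,dV\,dt<\infty.
\end{equation}
The measure $w\,dV\,dt$ is $e^{-3t}$ times the space-time volume. The mass it gives to the region between $\Sigma_t$ and $\Sigma_{t+1}$ tends to $v>0$, and on that region the weight varies by a factor of at most $e^3$. So \eqref{total} implies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{observers}]
Let $\tau_*(x)\in(0,\infty]$ be the supremum of the times up to which $c_x$ is defined and maximizes the distance from $\Sigma$. The map $(\tau,x)\mapsto c_x(\tau)$ is a diffeomorphism from $\{0<\tau<\tau_*(x)\}$ onto a subset of full measure in $I^+(\Sigma)$ \cite{TG}. Its Jacobian is $\det A$, where $A$ is the Lagrange tensor of the normal congruence, with $A(0)=\Id$. Put $B=A'A^{-1}$, so that $\theta=\tr B$. The tidal operator $\mathcal R$ is given by $A''+\mathcal RA=0$, that is, $\mathcal R=-B'-B^2$.

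We use the weighted quantities of \cite{C} with $f=3d$, namely $B_f=B-\Id$ and $\theta_f=\theta-3$. The Raychaudhuri equation becomes
\begin{equation}\label{fraych}
\theta_f'=-2\theta_f-\tfrac13\theta_f^2-|\sigma|^2-q(c_x').
\end{equation}
Hence $e^{2\tau}\theta_f$ is nonincreasing, and $\theta_f\leq C_0e^{-2\tau}$ with $C_0=\max_\Sigma H$. Define $J(\tau,x)=e^{-3\tau}\det A$ for $\tau<\tau_*(x)$, and $J=0$ otherwise. Since $(\log J)'=\theta_f$ for $\tau<\tau_*(x)$, the function $J\exp(\frac12C_0e^{-2\tau})$ is nonincreasing in $\tau$. Thus $J$ is bounded and has a limit $J_\infty(x)$. By dominated convergence,
\begin{equation}\label{limit}
e^{-3r}\Vol\{0<d\leq r\}=\int_\Sigma\int_0^re^{3(\tau-r)}J(\tau,x)\,d\tau\,dx\longrightarrow\frac13\int_\Sigma J_\infty\,dx.
\end{equation}

By Lemma \ref{basic}, the region between $\Sigma$ and $\Sigma_t$ lies in $\{d\leq t+b/4\}$. Its volume is
\[ \int_0^t\!\int_{\Sigma_{t'}}w\,dt'\geq\frac1{3\sqrt{1+b}}\int_0^t\!\int_{\Sigma_{t'}}3w^2\,dt'=\frac{\Vol(\Sigma_t)-\Vol(\Sigma)}{3\sqrt{1+b}}. \]
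By Theorem \ref{main}(1), the limit in \eqref{limit} is positive. So $G=\{J_\infty>0\}$ has positive measure, and $\tau_*=\infty$ on $G$. Restricting the integral in \eqref{limit} to $G$ does not change the limit. This proves (1).

Fix $x\in G$. Then $\int_0^\infty\theta_f$ converges, and it converges absolutely because $\theta_f\leq C_0e^{-2\tau}$. Integrating \eqref{fraych} gives
\[ \theta_f(r)+\int_0^r\big(\tfrac13\theta_f^2+|\sigma|^2+q\big)\,d\tau=\theta_f(0)-2\int_0^r\theta_f\,d\tau. \]
The right side converges, and the integral on the left is nondecreasing. So $\theta_f$ has a limit in $[-\infty,\infty)$, which must be zero because $\theta_f$ is integrable. The integral on the left is therefore bounded. In particular $B_f=\sigma+\frac13\theta_f\Id$ is square integrable. Since
\[ \mathcal R+\Id=-B_f'-2B_f-B_f^2, \]
an integration by parts shows that $\mathcal R$ tends weakly to $-\Id$. This proves (2).

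Finally, the dominant energy condition bounds each component of $T$, in a parallel orthonormal frame containing $c_x'$, by $\rho(c_x')$. If $q\geq c\rho$, these components are integrable by (2), and hence so are those of $\Ric-3g$. The Gaussian slice through $c_x(\tau)$ is the image of a neighborhood of $x$ under $y\mapsto c_y(\tau)$. It is smooth, since a ray has no focal points. By the Gauss equation, its Ricci endomorphism at $c_x(\tau)$ is
\[ \Ric|_{(c_x')^\perp}+\mathcal R-\theta B+B^2. \]
This tends weakly to $(3-1-3+1)\Id=0$. In dimension three the Ricci tensor determines the curvature tensor linearly, which proves (3).
\end{proof}

\section{Examples and Conclusion}

A closed, orientable, prime $3$-manifold which fails condition (a) is a spherical space form or $S^2\times S^1$. The following classical solutions show that, on each of these, the theorems fail without a further hypothesis.

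\begin{ex}
Let $g=-d\tau^2+a(\tau)^2h$, where $h$ has constant curvature one and
\[ (a')^2=a^2-1+\frac{2}{3\sqrt3\,a}. \]
The matter is dust of positive density. The right side has a double zero at $a=1/\sqrt3$, and there is a solution which increases to this value as $\tau\to\infty$. It gives a future complete expanding cosmology in which $\Vol\{0<d\leq r\}$ grows only linearly.
\end{ex}

\begin{ex}
The Nariai metric
\[ g=-d\tau^2+\cosh^2(\sqrt3\,\tau)\,dx^2+\tfrac13g_{S^2} \]
on $\mathbb R\times S^1\times S^2$ is geodesically complete and has $T=0$. For $\tau>0$ its slices have $0<H<\sqrt3$, so the conclusions of Theorem \ref{main} fail. The normalized area form of $S^2$ has norm $3/(4\pi)$. Thus some smallness of $\omega$ is needed in (b).
\end{ex}

The rate in Theorem \ref{main}(3) is sharp. Indeed, if $h$ is a closed hyperbolic metric, then $-d\tau^2+\sinh^2\tau\,h$ has $T=0$ and $H=3\coth\tau$, and $t-\tau$ is bounded along the flow. Some hypothesis on long-time existence is also necessary, since any cosmology can be cut off at a finite time.

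We close with two questions. For matter which satisfies only \eqref{energy}, we have shown that $\rho$ decays on a definite fraction of the volume. Does this fraction tend to one, without the assumption $q\geq c\rho$? Second, in vacuum, does the metric converge smoothly to the de Sitter metric near almost every ray of Theorem \ref{observers}? This would seem to require a regularity theorem which passes from our averaged estimates to the norms used in the stability results of \cite{F,R}.

\end{document}
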